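\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title[Entropy of iterated exchange moves]{A short proof that iterated non-degenerate exchange moves have unbounded entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito proved that iterating a non-degenerate exchange move gives braids of unbounded entropy, hence infinitely many non-conjugate braids with the same closure. We deduce this from one linear inequality between the length of a curve and its intersection number with a fixed curve. The argument also shows that the entropy of the $k$-th iterate grows like $2\log|k|$.
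\end{abstract}

\maketitle

Write $\sigma_1,\ldots,\sigma_{n-1}$ for the Artin generators of the braid group $B_n$, and $\mathbf{Br}_n(L)$ for the set of $n$-braids that close to a given oriented link $L\subset S^3$.

By a theorem of Birman and Menasco \cite{BM}, the conjugacy classes in $\mathbf{Br}_n(L)$ fall into finitely many families, the members of each family being related by exchange moves. In the opposite direction, one wants to know when exchange moves really do create infinitely many classes. Shinjo and Stoimenow \cite{SS} showed that they do under extra hypotheses on the braid, and Ito \cite{It} gave the complete answer. Ito's proof constructs an invariant subsurface, finds in it a filling family of curves that intersect cyclically, and applies a quantitative form of Fathi's theorem on pseudo-Anosov products of Dehn twists, obtained by modifying the proof of \cite[Theorem 7.9]{Fa}.

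The proof given here needs none of these steps. We exhibit a function on curves that each iteration of the braid multiplies by a large factor. The setting is that of \cite{SS,It}.

\begin{definition}
Put $\tau=(\sigma_2\cdots\sigma_{n-2})^{n-2}\in B_n$. A braid $\beta\in B_n$ \emph{admits an exchange move} if it has a factorization $\beta=AB$ with $A\in\langle\sigma_1,\ldots,\sigma_{n-2}\rangle$ and $B\in\langle\sigma_2,\ldots,\sigma_{n-1}\rangle$. The \emph{iterated exchange moves} of this factorization are the braids
\[ \ex^k(\beta)=A\tau^kB\tau^{-k}\qquad(k\in\Z). \]
The move is \emph{non-degenerate} if neither $A$ nor $B$ commutes with $\tau$.
\end{definition}

All the braids $\ex^k(\beta)$ have the same closure \cite{BM,SS}. For a degenerate move they are all conjugate to $\beta$.

Braids act, on the left, as mapping classes of the disk $D_n$ with $n$ punctures. The \emph{entropy} $\ent(f)$ of a braid $f$ is the infimum of the topological entropies of its representatives; it depends only on the conjugacy class of $f$. The following is Ito's theorem, with a rate of growth added.

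\begin{theorem}\label{theorem:main}
Let $\beta=AB\in\mathbf{Br}_n(L)$ admit a non-degenerate exchange move. Then
\[ \ent(\ex^k(\beta))\geq 2\log\frac{|k|}{2} \]
for all but finitely many $k\in\Z$. Consequently the entropies of the braids $\ex^k(\beta)\in\mathbf{Br}_n(L)$ are unbounded, and these braids represent infinitely many conjugacy classes.
\end{theorem}

We treat the punctures as small holes, so that $D_n$ is compact, and fix a hyperbolic metric with geodesic boundary on $D_n$. A \emph{curve} is an isotopy class of essential simple closed curves. We write $\ell(x)$ for the length of the geodesic representing a curve $x$, $T_x$ for the Dehn twist along $x$, and $i(x,y)$ for the geometric intersection number. We use two textbook facts. The first is \cite[Proposition 3.4]{FM} for a single twist, and the second is Bowen's bound \cite{Bo}, \cite[Expos\'e 10]{FLP}.

\begin{theorem}\label{theorem:tools}
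Let $c,x,y$ be curves in $D_n$, let $m\in\Z$, and let $f\in B_n$. Then
\begin{enumerate}
\item[(i)] $i(T_c^m(x),y)\geq |m|\,i(x,c)\,i(c,y)-i(x,y)$;
\item[(ii)] $\ent(f)\geq\limsup_{N\to\infty}\frac1N\log\ell(f^N(x))$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Bowen's bound is usually stated for word length in $\pi_1(D_n)$, which dominates $\ell$ up to a constant factor. The value of $\ent(f)$ is the same whether punctures are holes or marked points: in either case it is the logarithm of the largest dilatation of a pseudo-Anosov component of $f$, or $0$ if there is none \cite{FLP,Boy}.

Using (i) to trap curves in a region defined by a linear inequality is a familiar ping-pong device; see Ishida \cite{Is} and Hamidi-Tehrani \cite{HT}. The set $\{\phi>0\}$ below is a region of this kind. The idea of separating the braids $\ex^k(\beta)$ by entropy, and the observation in Claim \ref{claim:cross}, come from \cite{It}.
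\end{remark*}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Non-degeneracy forces $\tau\neq1$, so $n\geq4$. We have $\tau=T_c$, where $c$ is the round curve enclosing the punctures $2,\ldots,n-1$. Throughout, $g$ denotes either $A$ or $B$.

\begin{claim}\label{claim:cross}
$i(g(c),c)\geq1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:cross}]
The braid $g$ fixes the first or the last puncture, so $c$ and $g(c)$ each enclose $n-2$ of the other $n-1$ punctures. As $2(n-2)>n-1$, they enclose a common puncture. If they were disjoint, they would therefore be nested, with no puncture between them. Then $g(c)=c$ and $g\tau g^{-1}=T_{g(c)}=\tau$, which is excluded.
\end{proof}

Next, there is a constant $C\geq1$ such that $\ell(A(c))\leq C$ and, for all curves $x$, all $m\in\Z$ and both choices of $g$,
\begin{align}
i(x,y)&\leq C\,\ell(x)\qquad\text{for } y\in\{c,A^{-1}(c),B^{-1}(c)\},\label{eq:collar}\\
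\ell(g\tau^m(x))&\leq C\bigl(\ell(x)+|m|\,i(x,c)\bigr).\label{eq:length}
\end{align}
Indeed, \eqref{eq:collar} holds because the geodesic $x$ runs across a fixed collar of the geodesic $y$ each time it crosses $y$. For \eqref{eq:length}, follow the geodesic $x$ and make $|m|$ turns around $c$ at each crossing with $c$. This gives a loop homotopic to $\tau^m(x)$ of length $\ell(x)+|m|\,i(x,c)\,\ell(c)$. Now apply a diffeomorphism representing $g$, which is Lipschitz since $D_n$ is compact.

Define
\[ \phi(x)=2C\,i(x,c)-\ell(x). \]

\begin{claim}\label{claim:expand}
If $|m|\geq6C^2$, then $\phi(g\tau^m(x))\geq\frac{|m|}{2}\,\phi(x)$ for every curve $x$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:expand}]
Apply Theorem \ref{theorem:tools}(i) with $y=g^{-1}(c)$. By Claim \ref{claim:cross} and \eqref{eq:collar},
\[ i(g\tau^m(x),c)=i(\tau^m(x),g^{-1}(c))\geq|m|\,i(x,c)-C\,\ell(x). \]
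Multiply by $2C$ and subtract \eqref{eq:length}. Since $2C^2+C\leq|m|/2$, we get
\[ \phi(g\tau^m(x))\geq C|m|\,i(x,c)-(2C^2+C)\,\ell(x)\geq\frac{|m|}{2}\,\phi(x).\qedhere \]
\end{proof}

Let $|k|\geq6C^2$, $f=\ex^k(\beta)=(A\tau^k)(B\tau^{-k})$ and $x=A(c)$. By Claim \ref{claim:cross}, $\phi(x)\geq2C-C>0$. By \eqref{eq:collar} we have $\phi\leq2C^2\ell$, so $2N$ applications of Claim \ref{claim:expand} give
\[ 2C^2\,\ell(f^N(x))\geq\phi(f^N(x))\geq\Bigl(\frac{|k|}{2}\Bigr)^{2N}\phi(x). \]
Theorem \ref{theorem:tools}(ii) now yields $\ent(f)\geq2\log(|k|/2)$.
\end{proof}

The rate in Theorem \ref{theorem:main} is optimal. By \eqref{eq:collar} and \eqref{eq:length}, $\ex^k(\beta)$ multiplies the length of any curve by at most $(C+C^2|k|)^2$. By Thurston's classification, equality holds in Theorem \ref{theorem:tools}(ii) for a suitable curve $x$ \cite{Th,FLP}. Hence
\[ \ent(\ex^k(\beta))=2\log|k|+O(1)\qquad(|k|\to\infty) \]
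for every non-degenerate exchange move.

Theorem \ref{theorem:main} also shows that a given conjugacy class contains $\ex^k(\beta)$ for only finitely many $k$. Under conditions on the permutation and the linking numbers of $\beta$, Stoimenow \cite{St} showed that there are at most two such $k$. Our constant $C$ depends on $A$ and $B$, so the argument above does not decide the following.

\begin{question}
For non-degenerate exchange moves, is the number of $k$ for which $\ex^k(\beta)$ lies in a given conjugacy class bounded independently of $\beta$?
\end{question}

\end{document}
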